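\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Automatic continuity of biorthogonality preservers]
{A short proof of the automatic continuity of biorthogonality preservers
on weakly compact JB$^*$-triples and atomic JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burgos, Garc\'es and Peralta showed that biorthogonality preserving linear
surjections on weakly compact JB$^*$-triples, or between atomic
JBW$^*$-triples, are continuous when the domain has no infinite dimensional
rank-one summand. We give one short proof of both results, based on the Jordan
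identity and the closed graph theorem. It allows any JB$^*$-triple as the
target, and it applies to linear bijections which preserve orthogonality in one
direction only. We also recover the corresponding isomorphism theorems.
\end{abstract}

\maketitle

\section{Introduction}

The question whether a linear bijection which respects orthogonality has to be
bounded was first studied for spaces of continuous functions, where two
functions are orthogonal if their product vanishes. W.~Arendt \cite{Are}
identified the bounded orthogonality preservers of $C(K)$ as weighted
composition operators. K.~Jarosz \cite{Jar} then proved that, for bijections,
boundedness need not be assumed.

Orthogonality has a meaning in every JB$^*$-triple: $a\perp b$ if the triple
product $\{a,b,x\}$ is zero for all $x$. In a C$^*$-algebra this says that
$ab^*=b^*a=0$. A linear map $T$ between JB$^*$-triples is \emph{orthogonality
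preserving} if $a\perp b$ implies $Ta\perp Tb$, and \emph{biorthogonality
preserving} if the converse implication holds too. The bounded orthogonality
preservers on C$^*$-algebras and JB$^*$-algebras were determined in
\cite{BFGMP,BFGP}. Automatic continuity was obtained in \cite{BGP1} for
biorthogonality preserving surjections between compact C$^*$-algebras or von
Neumann algebras, and in \cite{CaPe} for orthogonality preserving bijections
between commutative JB$^*$-triples.

Our subject is the theorem of M.~Burgos, J.~J.~Garc\'es and A.~M.~Peralta
\cite{BGP}. It states that a biorthogonality preserving linear surjection
$T:E\to F$ is continuous if $E$ has no infinite dimensional rank-one summand
and either $E$ is weakly compact, or $E$ and $F$ are atomic JBW$^*$-triples.
(The atomic case is announced in this form in the abstract of \cite{BGP};
Theorem 5.2 there excludes all rank-one summands.) The proof in \cite{BGP},
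which is the only one we know of, begins with a study of double annihilators.
It compares the norms of the images of minimal tripotents by means of the
classification of Cartan factors and the structure theorem of \cite{BFGP},
and then controls $T$ on infinite orthogonal sums. The atomic case needs, in
addition, trace class representations of normal functionals.

We replace all these steps by a single identity. A minimal tripotent $e$
determines a bounded functional $\varphi_e$, the coefficient of $e$ in the
Peirce decomposition. If $e$ does not lie in a rank-one summand, then every
orthogonality preserving linear map $T$ satisfies
\[
 \{Te,Tx,Te\}=\overline{\varphi_e(x)}\,\{Te,Te,Te\}\qquad(x\in E).
\]
For bijective $T$ this shows that $\varphi_e\circ T^{-1}$ is continuous, and
the closed graph theorem applies. The identity is found by moving a pair of
orthogonal elements along polynomial curves, on which a linear map can be
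differentiated whether it is bounded or not.

Some of the ingredients have precedents. C.-K.~Li, M.-C.~Tsai, Y.-S.~Wang and
N.-C.~Wong \cite[\S2]{LTWW} compare coefficients along one-parameter families
of orthogonal $2\times2$ matrices. Our curves come from the usual action of
the operators $\exp L(a,b)$ on a Jordan pair (cf.\ \cite{Loos}). The
computations in Proposition \ref{p:span} are Peirce identities of the kind
developed by K.~McCrimmon \cite{McC}. The functionals $\varphi_e$ are the
atoms of Y.~Friedman and B.~Russo \cite{FR85}. They have been applied to other
preserver problems in \cite{Per,ELLP}, and the last step in the proof of
Theorem \ref{t:iso} is close in spirit to the Wigner type theorem of
\cite{Per}.

Section 2 fixes the notation and lists the standard facts we need, none of
which concerns orthogonality preservers. The identity above is proved in
Section 3. In Section 4 we deduce the continuity theorem, and after it the
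isomorphism theorems of \cite{BGP}.

\section{Notation and preliminaries}

A \emph{JB$^*$-triple} \cite{Ka83} is a complex Banach space $E$ with a
continuous product $\{x,y,z\}$, linear and symmetric in $x,z$ and conjugate
linear in $y$, subject to the following axioms, in which
$L(a,b)x=\{a,b,x\}$. Each $L(a,a)$ is hermitian with non-negative spectrum,
$\|\{a,a,a\}\|=\|a\|^3$, and the \emph{Jordan identity} holds:
\begin{equation}\label{e:jordan}
 L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\}.
\end{equation}
In terms of commutators it reads
\begin{equation}\label{e:comm}
 [L(a,b),L(x,y)]=L(L(a,b)x,y)-L(x,L(b,a)y).
\end{equation}
We put $Q(a)x=\{a,x,a\}$. A \emph{JBW$^*$-triple} is a JB$^*$-triple with a
predual; its product is separately weak$^*$ continuous \cite{BaTi}.

By \cite[Lemma 1]{BFGMP}, the relation $a\perp b$, that is, $L(a,b)=0$, is
symmetric and is equivalent to $\{a,a,b\}=0$. Only $0$ is orthogonal to
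itself, so biorthogonality preserving linear maps are injective. The set
$M^\perp$ of elements orthogonal to all of $M\subseteq E$ is a closed subspace,
and it is a subtriple by \eqref{e:jordan}. If $A,B$ are subspaces, then
\begin{equation}\label{e:summand}
 E=A+B\ \text{ and }\ A\perp B\quad\Longrightarrow\quad
 B=A^\perp\ \text{ and }\ A=B^\perp .
\end{equation}
Indeed, if $a\in A$, $b\in B$ and $a+b\in A^\perp$, then $a\perp a$, so $a=0$.
In this situation $A$ and $B$ are closed ideals, called \emph{summands} of $E$.
A non-zero JB$^*$-triple has \emph{rank one} if no two of its non-zero elements
are orthogonal.

A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. It gives the Peirce
decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $L(e,e)$ acts on
$E_k(e)$ as the scalar $k/2$. With $E_k(e)=\{0\}$ for all other integers $k$,
the \emph{Peirce rules} are
\[
 \{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\qquad E_2(e)\perp E_0(e).
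\]
The projection $P_2(e)=Q(e)^2$ onto $E_2(e)$ is contractive (see
\cite[\S1]{FR85}). The tripotent $e$ is \emph{minimal} if
$E_2(e)=\CC e\neq\{0\}$. In that case $P_2(e)x=\varphi_e(x)e$ defines a
norm-one functional $\varphi_e$, weak$^*$ continuous if $E$ is a
JBW$^*$-triple, and
\[
 \ker\varphi_e=E_1(e)\oplus E_0(e),\qquad Q(e)x=\overline{\varphi_e(x)}\,e .
\]

A JB$^*$-triple is \emph{weakly compact} if all the operators $Q(a)$ are weakly
compact. A JBW$^*$-triple is \emph{atomic} if its minimal tripotents generate
it as a weak$^*$ closed ideal. All that the continuity theorem needs from these
two classes is that the functionals $\varphi_e$ separate points. This follows
from the next well-known fact.

\begin{lem}\label{l:norm}
If $E$ is a weakly compact JB$^*$-triple or an atomic JBW$^*$-triple, then
$\|x\|=\sup\{|\varphi_e(x)| : e\text{ a minimal tripotent of }E\}$ for all
$x\in E$.
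\end{lem}

\begin{proof}
Both sides are continuous in $x$. The finite combinations
$x=\sum\alpha_kv_k$ of mutually orthogonal non-zero tripotents are norm dense
in $E$; in the weakly compact case the $v_k$ may be taken minimal
\cite[Remark 4.6]{BuChu}, and for JBW$^*$-triples see \cite[Lemma 3.11]{Horn}.
For such an $x$ we have $\|x\|=\max|\alpha_k|$, say $\|x\|=|\alpha_1|$. There
is a minimal tripotent $e\in E_2(v_1)$ with $v_1-e\perp e$. In the first case
take $e=v_1$. In the second, every non-zero tripotent is the supremum of an
orthogonal family of minimal ones (cf.\ \cite[p.~200]{Ka97}). Now
$x-\alpha_1e\in E_0(e)$, so $\varphi_e(x)=\alpha_1$.
\end{proof}

The following facts enter only in the proof of the isomorphism theorem.

\begin{enumerate}[{\rm (F1)}]
\item The closed subtriple generated by $a\neq0$ is isomorphic to
$C_0(\Omega)$ for some $\Omega\subseteq(0,\|a\|]$, with $a$ corresponding to
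the function $t\mapsto t$ \cite[Corollary 1.15]{Ka83}.
\item A surjective linear isometry between JB$^*$-triples is a triple
isomorphism \cite[Proposition 5.5]{Ka83}.
\item A closed subspace $I$ with $\{E,E,I\}\subseteq I$ is an ideal
\cite[Proposition 1.3]{BuChu}.
\item A weakly compact JB$^*$-triple is a $c_0$-sum of elementary
JB$^*$-triples, which have no non-trivial closed ideals \cite[\S3]{BuChu}. An
atomic JBW$^*$-triple is an $\ell_\infty$-sum of Cartan factors, which have no
non-trivial weak$^*$ closed ideals \cite{FR86}.
\end{enumerate}
We refer to the terms of the sums in (F4) as the \emph{factors} of the triple.
Every minimal tripotent lies in one of them, and the rank-one summands are the
factors of rank one.

\section{Orthogonality preservers and minimal tripotents}

In the algebra of $2\times2$ matrices,
$\left(\begin{smallmatrix}1&t\\0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\-t&1\end{smallmatrix}\right)$ are orthogonal
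for every real $t$. Our first lemma rests on the fact that such curves exist in
any JB$^*$-triple.

\begin{lem}\label{l:curve}
Let $T:E\to F$ be an orthogonality preserving linear map between
JB$^*$-triples, and let $e\in E$ be a tripotent. Then
\[
 Q(Te)\,T\{e,y,v\}=0\qquad\text{for all } y\in E_1(e),\ v\in E_0(e).
\]
\end{lem}

\begin{proof}
By the Peirce rules, $A=L(y,e)$ maps $E_k(e)$ into $E_{k-1}(e)$ and $B=L(e,y)$
maps $E_k(e)$ into $E_{k+1}(e)$. Hence $A^3=B^3=0$. For $t\in\RR$ put
\[
 a_t=\exp(tA)e=e+tAe+\tfrac{t^2}{2}A^2e,\qquad
 b_t=\exp(-tB)v=v-tBv+\tfrac{t^2}{2}B^2v .
\]
By \eqref{e:comm}, the function $G(t)=L(a_t,b_t)$ satisfies
\[
 G'(t)=L(Aa_t,b_t)-L(a_t,Bb_t)=[A,G(t)].
\]
So $\exp(-tA)G(t)\exp(tA)$ is constant, with value $G(0)=L(e,v)=0$. Thus
$a_t\perp b_t$, and consequently $\{Ta_t,Tb_t,Ta_t\}=0$ for all $t\in\RR$.
Since $T$ is linear, the left-hand side is a polynomial in $t$. Its coefficient
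of $t$ is
\[
 2\{Te,Tv,TAe\}-\{Te,TBv,Te\}=0 .
\]
The first term vanishes because $Te\perp Tv$, and $Bv=\{e,y,v\}$.
\end{proof}

We next determine the span of the elements $\{e,y,v\}$ when $e$ is minimal.
Since $T$ may be unbounded, it is important that no closure is taken.

\begin{proposition}\label{p:span}
Let $e$ be a minimal tripotent in a JB$^*$-triple $E$, and let $W$ be the
linear span of $\{\{e,y,v\} : y\in E_1(e),\ v\in E_0(e)\}$. Then $W=E_1(e)$, or
else $H=\CC e\oplus E_1(e)$ is a rank-one summand of $E$ with $H^\perp=E_0(e)$.
\end{proposition}

\begin{proof}
Write $E_k$ for $E_k(e)$. The Peirce rules give $W\subseteq E_1$, and they
allow us to define a sesquilinear form on $E_1$ by $2\{x,y,e\}=(x|y)e$. For
$x,y,z\in E_1$, expanding $L(e,y)\{x,e,z\}$ by \eqref{e:jordan} gives
$\frac14(x|y)z-\frac12\{x,y,z\}+\frac14(z|y)x$. That is,
\begin{equation}\label{e:peirce}
 (x|y)z+(z|y)x=2\{x,y,z\}+4\{e,y,\{x,e,z\}\}.
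\end{equation}
The last term belongs to $W$, because $\{x,e,z\}\in E_0$.

Suppose that $W$ contains some $w\neq0$, and let $x\in E_1$. The operators
$L(x,w)$ and $L(w,x)$ leave each of $\CC e$, $E_1$, $E_0$ invariant, so
\eqref{e:jordan} yields $L(x,w)W\subseteq W$. In particular $\{x,w,w\}\in W$.
Taking $y=z=w$ in \eqref{e:peirce} we obtain $(w|w)x\in W$. Moreover
$(w|w)\ne0$, since otherwise $w\perp e$ and $w=2\{e,e,w\}=0$. Therefore
$W=E_1$.

Suppose now that $W=\{0\}$. For $y\in E_1$ and $v\in E_0$,
\[
 0=L(y,e)\{e,y,v\}
 =\tfrac12\{y,y,v\}-\{e,\{e,y,y\},v\}+\{e,y,\{y,e,v\}\}.
\]
The last two terms vanish because $v\perp\CC e$, and so $y\perp v$. Hence
$H\perp E_0$, and $H$ is a summand with $H^\perp=E_0$ by \eqref{e:summand}. In
particular $\{E_1,e,E_1\}\subseteq H\cap E_0=\{0\}$. Extend the form to $H$ by
$(e|e)=1$ and $(e|x)=(x|e)=0$ for $x\in E_1$. Then
\[
 2\{a,b,c\}=(a|b)c+(c|b)a\qquad(a,b,c\in H).
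\]
Indeed, it suffices to take $a,b,c$ in $\{e\}\cup E_1$. When all three lie in
$E_1$ this is \eqref{e:peirce}. The other cases follow from
$\{E_1,e,E_1\}=\{0\}$, the Peirce rules and the definition of the form.

Finally, let $a,b\in H$ be orthogonal, with $b\neq0$. From
$0=\{b,a,b\}=(b|a)b$ we get $(b|a)=0$. Then $0=2\{a,a,b\}=(a|a)b$, so
$\{a,a,a\}=(a|a)a=0$ and $a=0$. Thus $H$ has rank one.
\end{proof}

\begin{cor}\label{c:key}
Let $T:E\to F$ be an orthogonality preserving linear map between
JB$^*$-triples, and let $e\in E$ be a minimal tripotent for which
$\CC e\oplus E_1(e)$ is not a rank-one summand. Then
\begin{equation}\label{e:key}
 Q(Te)\,Tx=\overline{\varphi_e(x)}\,\{Te,Te,Te\}\qquad(x\in E).
\end{equation}
\end{cor}

\begin{proof}
Both sides are conjugate linear in $x$, and they agree at $x=e$. They vanish on
$E_0(e)$ because $T$ preserves orthogonality, and on $E_1(e)$ by Lemma
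\ref{l:curve} and Proposition \ref{p:span}.
\end{proof}

\section{Preservers on weakly compact JB$^*$-triples and atomic
JBW$^*$-triples}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $E$ be a JB$^*$-triple with no infinite dimensional rank-one summand, and
suppose that the functionals $\varphi_e$, with $e$ a minimal tripotent of $E$,
separate the points of $E$. Then every orthogonality preserving linear
bijection $T$ from $E$ onto a JB$^*$-triple $F$ is continuous.
\end{thm}

\begin{proof}
We claim that $\varphi_e\circ T^{-1}$ is continuous for each minimal tripotent
$e$. Put $H=\CC e\oplus E_1(e)$. If $H$ is not a rank-one summand, then
\eqref{e:key} gives
\[
 |\varphi_e(T^{-1}y)|\,\|Te\|^3=\|Q(Te)y\|\qquad(y\in F),
\]
and the claim follows since $Te\neq0$. If $H$ is a rank-one summand, then it is
finite dimensional, and $H^\perp=E_0(e)$ by the Peirce rules and
\eqref{e:summand}. Now $F$ is the sum of the orthogonal subspaces $T(H)$ and
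$T(E_0(e))$, so $T(E_0(e))$ is closed, again by \eqref{e:summand}. Hence
$\ker(\varphi_e\circ T^{-1})=T(E_1(e))+T(E_0(e))$ is the sum of a finite
dimensional subspace and a closed one. It is therefore closed, which proves the
claim.

If $y_n\to y$ in $F$ and $T^{-1}y_n\to x$ in $E$, the claim gives
$\varphi_e(x)=\varphi_e(T^{-1}y)$ for every $e$, whence $x=T^{-1}y$. So the
graph of $T^{-1}$ is closed. The graph of $T$ is then closed as well, and $T$
is continuous.
\end{proof}

Biorthogonality preserving linear maps are injective. Together with Lemma
\ref{l:norm}, Theorem \ref{t:main} thus gives both continuity theorems of
\cite{BGP} (Theorems 4.11 and 5.2 there), including the form announced in the
abstract of that paper.

\begin{cor}\label{c:main}
Let $E$ be a weakly compact JB$^*$-triple or an atomic JBW$^*$-triple, with no
infinite dimensional rank-one summand. Then every biorthogonality preserving
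linear surjection from $E$ onto a JB$^*$-triple is continuous.\hfill$\Box$
\end{cor}

\begin{rem}
As observed in \cite[Remark 4.13]{BGP}, the restriction on the summands is
necessary. If $H$ is an infinite dimensional rank-one summand of $E$ and $R$ is
an unbounded linear bijection of $H$, then $R\oplus\mathrm{id}_{H^\perp}$ is an
unbounded biorthogonality preserving bijection of $E$.
\end{rem}

In the absence of rank-one summands, \eqref{e:key} also determines the form of
$T$.

\begin{thm}\label{t:iso}
Let each of $E$ and $F$ be a weakly compact JB$^*$-triple or an atomic
JBW$^*$-triple, with no rank-one summand, and let $(C_\alpha)$ be the family of
factors of $E$. If $T:E\to F$ is a biorthogonality preserving linear
surjection, then there are a triple isomorphism $S:E\to F$ and positive numbers
$\lambda_\alpha$, bounded above and away from zero, such that
$T((x_\alpha))=S((\lambda_\alpha x_\alpha))$ for all $(x_\alpha)\in E$.
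\end{thm}

\begin{proof}
By Corollary \ref{c:main}, $T$ and $T^{-1}$ are bounded. Throughout, $e$ and
$u$ denote minimal tripotents of $E$. Put $\lambda_e=\|Te\|$ and
$\tilde e=Te/\lambda_e$, and note that
$\|T^{-1}\|^{-1}\le\lambda_e\le\|T\|$.

Let $a=Te$. By \eqref{e:key}, $Q(a)F=\CC\{a,a,a\}$. In the representation (F1),
the relation $Q(a)\{a,a,a\}\in\CC\{a,a,a\}$ says that $t^5$ is a constant
multiple of $t^3$ on $\Omega$, so $\Omega$ is a single point. Therefore
$\tilde e$ is a tripotent, and it is minimal because
$Q(\tilde e)F=\CC\tilde e$. Now \eqref{e:key} becomes
\begin{equation}\label{e:atoms}
 \varphi_{\tilde e}\circ T=\lambda_e\,\varphi_e .
\end{equation}
The same argument applies to $T^{-1}$, so every minimal tripotent of $F$ is of
the form $\tilde e$.

We show next that $\lambda_e$ depends only on the factor containing $e$. Taking
$(a,b)=(x,y)=(e,u)$ in \eqref{e:comm} gives $L(Q(e)u,u)=L(e,Q(u)e)$, that is,
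$\overline{\varphi_e(u)}L(e,u)=\varphi_u(e)L(e,u)$. This yields the known
symmetry $\varphi_u(e)=\overline{\varphi_e(u)}$ (cf.\ \cite{FR85}), both sides
being zero when $L(e,u)=0$. The same symmetry holds in $F$. So \eqref{e:atoms},
applied to $e$ and to $u$, gives
\[
 \lambda_u\varphi_{\tilde e}(\tilde u)=\lambda_e\varphi_e(u),\qquad
 \lambda_e\varphi_{\tilde e}(\tilde u)=\lambda_u\varphi_e(u).
\]
Hence $\lambda_e=\lambda_u$ whenever $\varphi_e(u)\neq0$, and in particular
whenever $\|e-u\|<1$. For $b\in E$ and $t\in\RR$, the operator
$g_t=\exp(itL(b,b))$ is a triple automorphism by \eqref{e:jordan}. The function
$t\mapsto\lambda_{g_tu}$ is locally constant, and so
$\lambda_{g_tu}=\lambda_u$ for all $t$.

Fix $e\in C_\alpha$ and consider
\[
 I=\{x\in E : \varphi_u(x)=0\text{ whenever }\lambda_u\neq\lambda_e\}.
\]
This subspace contains $e$ and is closed (weak$^*$ closed in the atomic case).
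Since $\varphi_u\circ g_t=\varphi_{g_{-t}u}$, it is invariant under every
$g_t$, and hence under every $L(b,b)$. By polarization and (F3), $I$ is an
ideal, and (F4) gives $C_\alpha\subseteq I$. As $\varphi_u(u)=1$, every
$u\in C_\alpha$ has $\lambda_u=\lambda_e$. Call this value $\lambda_\alpha$.

The formula $M((x_\alpha))=(\lambda_\alpha x_\alpha)$ defines a linear
bijection of $E$ with $\varphi_e\circ M=\lambda_e\varphi_e$ for all $e$. By
\eqref{e:atoms}, $S=TM^{-1}$ satisfies $\varphi_{\tilde e}\circ S=\varphi_e$.
Lemma \ref{l:norm}, applied in $F$ and in $E$, gives
\[
 \|Sx\|=\sup_e|\varphi_{\tilde e}(Sx)|=\sup_e|\varphi_e(x)|=\|x\|
 \qquad(x\in E).
\]
By (F2), $S$ is a triple isomorphism.
\end{proof}

Triple isomorphisms preserve orthogonality in both directions, so we recover
Corollaries 4.14 and 5.3 of \cite{BGP}.

\begin{cor}
Let $E$ and $F$ be weakly compact JB$^*$-triples, or atomic JBW$^*$-triples,
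with no rank-one summand. Then $E$ and $F$ are isomorphic precisely when some
linear surjection from $E$ onto $F$ is biorthogonality preserving.\hfill$\Box$
\end{cor}

\end{document}
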